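\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,tikz-cd,enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{label={\roman*.}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\Xt}{\tilde{X}}
\DeclareMathOperator{\Bock}{Bock}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}

\title[The first HKR differential from the Hochschild complex]
{The first Hochschild-Kostant-Rosenberg differential from the Hochschild complex}
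\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Mundinger proved that in characteristic \(p\) the Hochschild-Kostant-Rosenberg
  spectral sequence has no differentials before page \(p\), and that for a variety
  lifting to \(W_2(k)\) the differential \(d_p\) is the commutator of the Bockstein
  with a \(p\)th power operation for the Atiyah class. We give a short proof using
  the ordinary Hochschild complex. The classical map from Hochschild chains to
  \(p\)-forms induces \(p!\) on homology. The congruence \(p!\equiv 0 \bmod p\)
  produces the operation, and the congruence \(p!\equiv -p \bmod p^2\) produces
  the formula for \(d_p\).
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

By the theorem of Hochschild, Kostant, and Rosenberg \cite{HKR62}, the homology
sheaves of the Hochschild complex of a smooth variety \(X/k\) are the sheaves of
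differential forms. The resulting hypercohomology spectral sequence
\begin{equation}\label{eq: hkr ss}
  E_2^{s,t} = H^s(X,\Omega^{-t}_{X/k}) \implies \HH_{-s-t}(X/k)
\end{equation}
is the \emph{HKR spectral sequence}. It degenerates when \((\dim X)!\) is
invertible in \(k\) \cite{Swa96,Yek02}, but Antieau, Bhatt, and Mathew found
smooth projective varieties in characteristic \(p\) with \(d_p \neq 0\)
\cite{ABM21}. Mundinger explained their examples by a general formula. This paper
gives an elementary proof of his two main theorems.

\begin{theoremalpha}[{\cite[Theorem A]{Mun24}}]\label{thm: A}
  Let \(X\) be a smooth variety over a perfect field \(k\) of characteristic
  \(p>0\).
  \begin{enumerate}
    \item In \eqref{eq: hkr ss}, we have \(d_r = 0\) for all \(r<p\).
    \item There is a morphism \(V: \Omega^1_{X/k}[1] \to \Omega^p_{X/k}[p]\) in
    the derived category of \(X\), natural in \(X\), with the following property.
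    For any lift \(\Xt\) of \(X\) to \(W_2(k)\), the differential \(d_p\) is
    induced by the derivation of \(\bigoplus_i \Omega^i_{X/k}[i]\) extending
    \[
      [V,\Bock_{\Xt}] = V \circ \Bock_{\Xt} - \Bock_{\Xt} \circ V:
      \Omega^1_{X/k}[1] \to \Omega^p_{X/k}[p+1].
    \]
  \end{enumerate}
\end{theoremalpha}

The extension to a derivation is written out in \eqref{eq: derivation}. The second
theorem computes \(V\) in terms of the Atiyah class
\(at_E: E \to \Omega^1_{X/k}[1] \otimes E\).

\begin{theoremalpha}[{\cite[Theorem B]{Mun24}}]\label{thm: B}
  With \(X\) and \(V\) as above, every complex \(E\) of quasi-coherent sheaves on
  \(X\) satisfies
  \[ (V \otimes 1) \circ at_E = at_E^p: E \to \Omega^p_{X/k}[p] \otimes E. \]
\end{theoremalpha}

Naturality and Theorem \ref{thm: B} determine \(V\) (Corollary \ref{cor: unique}),
so the operation constructed here is the one studied by Mundinger.

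The proof in \cite{Mun24}, which is the only earlier one known to us, starts from
the filtered circle of Moulinos-Robalo-To\"en and Raksit \cite{MRT22,Rak20}. It
computes a deformation class of this stack using Witt vectors and the deformation
theory of group schemes, and then transports the class to derived mapping stacks.
Theorem \ref{thm: B} is obtained through Tannakian reconstruction for derived
stacks.

We use instead the classical chain maps
\[
  \pi_n(a_0 \otimes a_1 \otimes \cdots \otimes a_n)
  = a_0\, da_1 \wedge \cdots \wedge da_n
\]
from the Hochschild complex to \(\Omega^n[n]\). On homology, \(\pi_n\) is
multiplication by \(n!\). The maps with \(n<p\) therefore split the truncation of
the Hochschild complex in degrees below \(p\). The next map \(\pi_p\) is zero on
homology, so it factors through that truncation, and we define \(V\) to be its
component on \(\Omega^1[1]\). Over \(W_2(k)\), the same map acts on homology by
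\(p! = -p\), and one morphism of short exact sequences, \eqref{eq: main diagram},
turns this into the formula for \(d_p\) on \(1\)-forms. Symmetric powers carry the
formula to forms of every degree. Beyond standard homological algebra, we quote
only the HKR theorem and the classical d\'ecalage and connectivity statements for
symmetric powers.

Several ingredients have precedents. The splitting below degree \(p\) is in the
work of Yekutieli \cite{Yek02} and Antieau-Vezzosi \cite[Lemma 3.5]{AV20}. For the
de Rham complex, Petrov \cite{Pet23} expresses the first extension class as the
Bockstein of a class obtained from a map which vanishes on cohomology sheaves,
namely the Sen operator; we use \(\pi_p\) in a similar role. The passage to higher
forms by symmetric powers and comultiplication follows ideas used for the de Rham
complex by Petrov and by Achinger-Suh \cite[\S3.3]{AS23}. The relation between
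\(\pi_n\) and powers of the Atiyah class is due to C\u{a}ld\u{a}raru
\cite[Proposition 4.4]{Cal05}. What we add is the description of \(V\) by
\(\pi_p\), and the proofs which result from it. No result of \cite{Mun24} is used
in these proofs.

\section{Preliminaries}

\subsection{Conventions}

Fix a perfect field \(k\) of characteristic \(p>0\), and let \(S\) be \(k\) or
\(W_2(k)\). Let \(X\) be a smooth separated \(S\)-scheme of finite type, and write
\(\OO = \OO_X\) and \(\Omega^n = \Omega^n_{X/S}\). Unadorned tensor products of
modules are over \(\OO\). We work in the derived category \(D(X)\) of all
\(\OO\)-modules, which contains the derived category of quasi-coherent sheaves as
a full subcategory.

Complexes are graded homologically, so \(\Omega^n[n]\) sits in degree \(n\), and
\(H_n\) denotes the homology sheaf. A nonnegatively graded complex is called
\emph{flat} if its terms are flat. We often use that the kernel of a surjection of
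flat modules is flat. The connecting morphism of a short exact sequence of
complexes is normalized to induce the usual connecting map on hypercohomology.

For \(i \geq 1\), let
\(\delta: \Omega^i[i] \to \Omega^1[1] \otimes \Omega^{i-1}[i-1]\) be the
comultiplication
\[
  \delta(\omega_1 \wedge \cdots \wedge \omega_i)
  = \sum_{a=1}^i (-1)^{a-1} \omega_a \otimes
  (\omega_1 \wedge \cdots \wedge \widehat{\omega_a} \wedge \cdots \wedge \omega_i).
\]
The \emph{derivation extending} a morphism
\(\varphi: \Omega^1[1] \to \Omega^p[p+m]\) has components \(\varphi_0 = 0\) and
\begin{equation}\label{eq: derivation}
  \varphi_i = \wedge \circ (\varphi \otimes 1) \circ \delta:
  \Omega^i[i] \to \Omega^{i+p-1}[i+p-1+m].
\end{equation}

\subsection{The Hochschild complex}

Let \(A\) be the cyclic bar construction, with terms
\(A_n = \OO^{\otimes_S (n+1)}\). It is a sheaf of simplicial commutative
\(\OO\)-algebras through the first factor. Its normalized complex \(C\), with
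terms \(C_n = \OO \otimes_S (\OO/S)^{\otimes_S n}\), is flat, and is a commutative
differential graded algebra under the shuffle product. It is the standard model
for the Hochschild homology sheaf \(L\Delta^*\Delta_*\OO\), where \(\Delta\) is
the diagonal.

\begin{theorem}[HKR; {\cite[Theorem 3.4.4]{Lod92}}]
  The map \(a_0\,da_1 \mapsto [a_0 \otimes a_1]\) extends to an isomorphism of
  graded \(\OO\)-algebras \(\bigoplus_n \Omega^n \cong \bigoplus_n H_n(C)\).
\end{theorem}

The surjection \(\pi_n: C_n \to \Omega^n\) of the introduction kills boundaries by
the Leibniz rule, so it is a chain map \(C \to \Omega^n[n]\). For \(x \in C_a\)
and \(y \in C_b\), each shuffle contributes the same term to \(\pi_{a+b}(xy)\),
and so
\begin{equation}\label{eq: product}
  \pi_{a+b}(xy) = \binom{a+b}{a}\, \pi_a(x) \wedge \pi_b(y).
\end{equation}
Since \(\pi_1\) is the identity on \(H_1(C) = \Omega^1\), it follows that
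\(\pi_n\) is multiplication by \(n!\) on \(H_n(C) = \Omega^n\); see also
\cite[Proposition 1.3.16]{Lod92}.

\subsection{Symmetric powers}

We identify nonnegatively graded complexes with simplicial modules by the Dold-Kan
correspondence, and apply \(\Sym^j\) termwise to simplicial modules.

\begin{theorem}[{\cite[I.4.3.2.1]{Ill71}; \cite[\S25.2.4]{Lur18}}]
  \label{thm: decalage}
  Let \(M\) be a flat simplicial \(\OO\)-module and let \(j \geq 1\).
  \begin{enumerate}
    \item If \(M = F[1]\) for a vector bundle \(F\), then \(\Sym^j M\) has
    homology only in degree \(j\), and multiplication of classes in \(H_1(M)=F\)
    gives \(\Lambda^j F \cong H_j(\Sym^j M)\).
    \item If \(M\) has no homology below degree \(m\), where \(m \geq 2\), then
    \(\Sym^j M\) has no homology below degree \(m+2j-2\).
  \end{enumerate}
\end{theorem}

\subsection{Truncations and spectral sequences}\label{subsec: ss}

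The canonical filtration of a complex \(M\) gives a spectral sequence \(E(M)\),
functorial in \(M\). Its \emph{row \(i\)} on the second page is
\(H^*(X, H_i(M)[i])\), and \(d_r\) goes from row \(i\) to row \(i+r-1\). The HKR
spectral sequence is \(E(C)\).

Say that \(M\) has a \emph{gap at \(i\)} if \(H_n(M) = 0\) for all \(n < i+p-1\)
other than \(n=i\). Then \(\tau_{\leq i+p-1}M\) has at most two homology sheaves,
and we write
\[ \kappa(M): H_i(M)[i] \to H_{i+p-1}(M)[i+p] \]
for the morphism connecting them. It is natural for maps between complexes with a
gap at \(i\). For such \(M\), row \(i\) survives unchanged to page \(p\). Row
\(i+p-1\) receives no earlier differential, so on page \(p\) it is a subgroup of
its \(E_2\)-term. By construction of the spectral sequence, \(d_p\) on row \(i\)
is induced by \(\kappa(M)\).

\section{Hochschild homology and the map to \texorpdfstring{\(p\)}{p}-forms}
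\label{sec: A}

\subsection{The first extension class and the operation \texorpdfstring{\(V\)}{V}}

We first remove from \(C\) all homology below degree \(p\) except \(\Omega^1\).
Set
\[
  K = \ker\Bigl( (\pi_n)_n: C \to
  \bigoplus_{0 \leq n<p,\ n \neq 1} \Omega^n[n] \Bigr),
  \qquad
  J = \ker\bigl(\pi_1: K \to \Omega^1[1]\bigr).
\]
Both maps are termwise surjective, so \(K\) and \(J\) are flat. Since \(n!\) is a
unit for \(n<p\), the long exact sequences give
\[
  H_n(K) = \begin{cases} \Omega^n & n = 1 \text{ or } n \geq p,\\
  0 & \text{otherwise,}\end{cases}
  \qquad
  H_n(J) = \begin{cases} \Omega^n & n \geq p,\\ 0 & \text{otherwise.}\end{cases}
\]
In particular, \(K\) has a gap at \(1\). Let
\[
  Q = \tau_{\leq p}K
  = \bigl( \operatorname{coker}(K_{p+1} \to K_p) \to K_{p-1} \to \cdots \to K_1 \bigr).
\]
Its top homology is a subcomplex \(N = \Omega^p[p]\). With \(L = Q/N\), we have an
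exact sequence
\begin{equation}\label{eq: NQL}
  0 \to N \to Q \to L \to 0
\end{equation}
and a quasi-isomorphism \(\pi_1: L \to \Omega^1[1]\). The connecting morphism of
\eqref{eq: NQL} is
\[ e = \kappa(K): \Omega^1[1] \to \Omega^p[p+1]. \]
The exact sequence \(0 \to L_p \to K_{p-1} \to \cdots \to K_1 \to \Omega^1 \to 0\)
shows that \(L\) is flat, and hence so is \(Q\).

The map \(\pi_p\) induces a chain map \(Q \to N\) whose restriction to \(N\) is
multiplication by \(p!\). If \(S=k\), it therefore factors through a chain map
\(v: L \to N\).

\begin{definition}\label{def: V}
  For \(S=k\), let \(V\) be the morphism in \(D(X)\) given by
  \[ \Omega^1[1] \xleftarrow[\ \sim\ ]{\pi_1} L \xrightarrow{\ v\ } \Omega^p[p]. \]
\end{definition}

This diagram consists of flat complexes and is functorial in \(X\). Thus \(V\) is
natural: for \(f: Y \to X\), we have
\(V_Y \circ df = \Lambda^p df \circ f^*V_X\).

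\begin{example}
  Let \(p=2\) and \(I = \ker(\OO \otimes_k \OO \to \OO)\). Then \(L\) is the
  inclusion \(I^2 \to I\), and \(V\) is the pushout of the extension
  \(0 \to \Sym^2\Omega^1 \to I/I^3 \to \Omega^1 \to 0\) along the wedge product
  \(\Sym^2 \Omega^1 \to \Omega^2\).
\end{example}

\subsection{Bocksteins}

From now on \(X\) is a smooth variety over \(k\). In this subsection, suppose that
\(\Xt\) is a lift of \(X\) to \(W_2(k)\). A flat complex \(\tilde M\) on \(\Xt\)
with reduction \(M\) gives an exact sequence
\[ 0 \to M \xrightarrow{\ p\ } \tilde M \to M \to 0. \]
Its connecting morphism is the Bockstein \(\Bock_{\tilde M}: M \to M[1]\) in
\(D(\Xt)\). It is natural in \(\tilde M\). For
\(\tilde M = \Omega^i_{\Xt}[i]\), we denote it by \(\Bock_{\Xt}\).

Nothing is lost by computing in \(D(\Xt)\): for \(M \in D(X)\), the map
\[ \Hom_{D(X)}(\Omega^i, M) \to \Hom_{D(\Xt)}(\Omega^i, M) \]
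is injective. Indeed, following it by precomposition with
\(\Omega^i_{\Xt} \to \Omega^i\) gives the bijection of the pullback-pushforward
adjunction for \(X \hookrightarrow \Xt\). The next theorem thus says that the
commutator comes from a unique morphism in \(D(X)\), namely \(e\).

\begin{theorem}\label{thm: bockstein}
  We have \(e = V \circ \Bock_{\Xt} - \Bock_{\Xt} \circ V\).
\end{theorem}

\begin{proof}
  Let \(0 \to \tilde N \to \tilde Q \to \tilde L \to 0\) be the sequence
  \eqref{eq: NQL} for \(\Xt/W_2(k)\). It reduces modulo \(p\) to the sequence for
  \(X\), because cokernels commute with reduction, as do kernels of surjections
  onto flat modules.

  Since \(\tilde L\) is flat, \(p\tilde Q \cap \tilde N = p \tilde N\). The kernel
  of the surjection \(\tilde Q/p\tilde N \to L\) is therefore
  \[
    (p\tilde Q + \tilde N)/p\tilde N
    = p\tilde Q/p\tilde N \oplus \tilde N/p\tilde N \cong L \oplus N.
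  \]
  By Wilson's theorem, \(\pi_p: \tilde Q \to \tilde N\) restricts to
  \(p! = -p\) on \(\tilde N\). In particular it kills \(p\tilde N\), and we obtain
  a morphism of short exact sequences
  \begin{equation}\label{eq: main diagram}
  \begin{tikzcd}
    0 \arrow[r] & L \oplus N \arrow[r] \arrow[d, "{(v,\,-1)}"']
      & \tilde Q/p\tilde N \arrow[r] \arrow[d, "\pi_p"]
      & L \arrow[r] \arrow[d, "v"] & 0 \\
    0 \arrow[r] & N \arrow[r, "p"] & \tilde N \arrow[r] & N \arrow[r] & 0.
  \end{tikzcd}
  \end{equation}
  Dividing the top row by the summand \(N\) gives the Bockstein sequence of
  \(\tilde L\). Dividing it by the summand \(L\) gives \eqref{eq: NQL}. Hence its
  connecting morphism is \((\Bock_{\tilde L}, e)\), and naturality of connecting
  morphisms gives
  \[ \Bock_{\tilde N} \circ v = v \circ \Bock_{\tilde L} - e. \]
  Finally, \(\pi_1: \tilde L \to \Omega^1_{\Xt}[1]\) identifies
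  \(\Bock_{\tilde L}\) with the Bockstein on \(\Omega^1[1]\).
\end{proof}

\subsection{Forms of higher degree}

The Leibniz rule in the derived category does not suffice to pass from
\(\Omega^1\) to \(\Omega^i\), since the wedge product
\((\Omega^1)^{\otimes i} \to \Omega^i\) need not split when \(i \geq p\). We use
the simplicial algebra \(A\) instead. By Dold-Kan, \(K\) is a simplicial submodule
of \(A\), so multiplication gives a map of simplicial algebras
\(\mu: \Sym K \to A\). No lift of \(X\) is needed here.

\begin{proposition}\label{prop: sym}
  For \(i \geq 1\), the complex \(\Sym^i K\) has a gap at \(i\). There are
  isomorphisms
  \[
    H_i(\Sym^i K) \cong \Omega^i, \qquad
    H_{i+p-1}(\Sym^i K) \cong \Omega^p \otimes \Omega^{i-1}
  \]
  under which \(\mu\) induces the identity and the wedge product, respectively,
  and \(\kappa(\Sym^i K) = (e \otimes 1) \circ \delta\).
\end{proposition}

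\begin{proof}
  Let \(G = K/J\), the simplicial module corresponding to \(\Omega^1[1]\). Filter
  \(\Sym^i K\) by the submodules \(F^j\) spanned by products with at least \(j\)
  factors in \(J\). The terms of \(G\) are vector bundles, so \(K \to G\) splits
  locally in each degree, and
  \[ F^j/F^{j+1} = \Sym^j J \otimes \Sym^{i-j} G. \]
  Apply Theorem \ref{thm: decalage} and the Eilenberg-Zilber theorem to these
  quotients:
  \begin{itemize}
    \item \(F^0/F^1 \simeq \Omega^i[i]\).
    \item \(F^1/F^2 \simeq J \otimes \Omega^{i-1}[i-1]\) has no homology below
    degree \(i+p-1\), and in that degree its homology is
    \(\Omega^p \otimes \Omega^{i-1}\).
    \item For \(j \geq 2\), the quotient \(F^j/F^{j+1}\) has no homology below
    degree \((p+2j-2)+(i-j) \geq i+p\).
  \end{itemize}
  This proves the gap and gives the two isomorphisms. For \(\omega_a \in H_1(K)\)
  and \(\eta \in H_p(J) = H_p(K)\), they are given on products by
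  \[
    \omega_1 \cdots \omega_i \mapsto \omega_1 \wedge \cdots \wedge \omega_i,
    \qquad
    \eta\,\omega_2 \cdots \omega_i \mapsto
    \eta \otimes (\omega_2 \wedge \cdots \wedge \omega_i).
  \]
  The claim about \(\mu\) follows, as \(\mu\) and the HKR isomorphism are
  multiplicative.

  To compute \(\kappa\), write \(\bar x\) for the image in \(G\) of \(x \in K\),
  and consider the map of simplicial modules
  \[
    \partial: \Sym^i K \to K \otimes \Sym^{i-1} G, \qquad
    x_1 \cdots x_i \mapsto \sum_{a=1}^i x_a \otimes \prod_{b \neq a} \bar x_b.
  \]
  Its target is quasi-isomorphic to \(K \otimes \Omega^{i-1}[i-1]\), which has a
  gap at \(i\) with connecting morphism \(e \otimes 1\). On \(F^1\), the map
  \(\partial\) is the projection onto \(F^1/F^2 = J \otimes \Sym^{i-1}G\), so it
  induces the identity of \(\Omega^p \otimes \Omega^{i-1}\) on \(H_{i+p-1}\). On
  \(H_i\) it induces \(\delta\): the shuffle map is symmetric, and moving
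  \(\omega_a\) past \(a-1\) classes of degree one gives the sign \((-1)^{a-1}\).
  Naturality of \(\kappa\) now gives
  \(\kappa(\Sym^i K) = (e \otimes 1) \circ \delta\).
\end{proof}

\subsection{Proof of Theorem \ref{thm: A}}

The unit \(\OO \to C\) is an isomorphism on \(H_0\), so every differential
vanishes on row \(0\) of \(E(C)\).

Let \(2 \leq r \leq p\), and suppose inductively that the differentials of
\(E(C)\) before page \(r\) vanish, so that \(E_r(C) = E_2(C)\). Let \(i \geq 1\).
By Proposition \ref{prop: sym} and \S\ref{subsec: ss}, the map
\(\mu: E_r(\Sym^i K) \to E_r(C)\) is bijective on row \(i\). If \(r<p\), then
\(d_r\) vanishes on row \(i\) of the source, and hence on row \(i\) of the target.
This proves part i.

If \(r=p\), then \(d_p\) on row \(i\) of the source is induced by
\((e \otimes 1) \circ \delta\), and \(\mu\) acts on row \(i+p-1\) by the wedge
product. Thus \(d_p\) on row \(i\) of \(E(C)\) is induced by
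\(e_i = \wedge \circ (e \otimes 1) \circ \delta\), the derivation extending \(e\).
Given a lift \(\Xt\), Theorem \ref{thm: bockstein} says that
\(e = [V,\Bock_{\Xt}]\). This proves part ii. \qed

\begin{remark}
  We also have \(e_i = V_i \circ \Bock_{\Xt} - \Bock_{\Xt} \circ V_i\) for every
  \(i\). To see this, tensor \eqref{eq: main diagram} with
  \(\Omega^{i-1}_{\Xt}[i-1]\), and note that \(\delta\) and \(\wedge\) commute
  with the Bockstein because they are defined on \(\Xt\).
\end{remark}

\section{The Atiyah class and the operation \texorpdfstring{\(V\)}{V}}

We show that \(\pi_p = V \circ \pi_1\) holds on the whole Hochschild complex, and
not just on \(K\). Theorem \ref{thm: B} follows because \(\pi_n\) is the universal
\(n\)th power of the Atiyah class.

\subsection{A universal identity}

\begin{proposition}\label{prop: universal}
  The morphism \(V\) is the unique morphism in \(D(X)\) such that
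  \[ \pi_p = V \circ \pi_1: C \to \Omega^p[p]. \]
\end{proposition}

\begin{proof}
  For \(0 \leq n<p\), let
  \(w_n = \wedge \circ \pi_1^{\otimes n}: K^{\otimes n} \to \Omega^n[n]\). We claim
  that precomposition with \(w_n\) is injective on morphisms to \(\Omega^p[p]\).
  This holds for \(\wedge\), which has a section since \(n!\) is invertible. The
  kernel of the surjection \(\pi_1^{\otimes n}\) has a finite filtration with
  quotients \((\Omega^1[1])^{\otimes a} \otimes J \otimes K^{\otimes (n-1-a)}\), so
  it has no homology below degree \(p\). The cone of \(\pi_1^{\otimes n}\) thus has
  homology only in degrees above \(p\), and has no nonzero morphism to
  \(\Omega^p[p]\). This proves the claim. The case \(n=1\) gives uniqueness.

  The map \(\pi_p\) factors through \((\tau_{\leq p}C)/\Omega^p[p]\), and
  \((\pi_n)_{n<p}\) maps this complex quasi-isomorphically to
  \(\bigoplus_{n<p}\Omega^n[n]\). Hence in \(D(X)\) we may write
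  \begin{equation}\label{eq: expansion}
    \pi_p = \sum_{m=0}^{p-1} U_m \circ \pi_m,
    \qquad U_m: \Omega^m[m] \to \Omega^p[p].
  \end{equation}
  For \(0 \leq n<p\), let \(s_n: K^{\otimes n} \to C\) be the shuffle product. If
  \(a<p\), then \(\pi_a\) vanishes on \(K\) unless \(a=1\). So for \(m<p\), formula
  \eqref{eq: product} shows that \(\pi_m \circ s_n\) is \(n!\,w_n\) if \(m=n\), and
  is zero otherwise. Composing \eqref{eq: expansion} with \(s_n\) gives
  \[ \pi_p \circ s_n = n!\, U_n \circ w_n. \]
  The left side vanishes for \(n=0\) by degree. It vanishes for \(n \geq 2\) by
  \eqref{eq: product}, since \(K_0=0\) and \(p\) divides \(\binom{p}{a}\) for
  \(0<a<p\). For \(n=1\) it is \(V \circ w_1\), by Definition \ref{def: V}. By the
  claim, \(U_1 = V\) and all other \(U_n\) are zero.
\end{proof}

\subsection{The Atiyah class}

Let \(P = (\OO \otimes_k \OO)/I^2\), where \(I\) is the kernel of multiplication.
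The sequence of bimodules
\begin{equation}\label{eq: jets}
  0 \to \Omega^1 \to P \to \OO \to 0, \qquad da \mapsto 1 \otimes a - a \otimes 1,
\end{equation}
splits as a sequence of right modules. It therefore stays exact after applying
\(- \otimes E\), and \(at_E\) is the resulting connecting morphism. The power
\(at_E^n: E \to \Omega^n[n] \otimes E\) is the \(n\)-fold iterate of \(at_E\)
followed by the wedge product. The sign convention for \(at_E\) does not affect
Theorem \ref{thm: B}, since \((-1)^p = -1\) in \(k\).

The next lemma is a form of \cite[Proposition 4.4]{Cal05}. We include the proof to
show that it needs no denominators.

\begin{lemma}\label{lem: atiyah}
  For every complex \(E\), there is a morphism \(u_E: E \to C \otimes E\) in
  \(D(X)\) such that \((\pi_n \otimes 1) \circ u_E = (\pm at_E)^n\) for all \(n\),
  with a sign depending only on conventions.
\end{lemma}

\begin{proof}
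  Let \(B\) be the normalized bar resolution of \(\OO\) by bimodules, with terms
  \(B_n = \OO \otimes_k (\OO/k)^{\otimes_k n} \otimes_k \OO\). Its augmentation
  \(\epsilon: B \to \OO\) is a homotopy equivalence of complexes of right modules,
  so \(B \otimes E \simeq E\). Viewing \(C\) as a complex of symmetric bimodules,
  define maps of bimodules
  \begin{align*}
    q&: B \to C, &
    a_0 \otimes \cdots \otimes a_{n+1}
      &\mapsto a_0a_{n+1} \otimes a_1 \otimes \cdots \otimes a_n,\\
    \alpha&: B \to \Omega^1[1] \otimes B, &
    a_0 \otimes \cdots \otimes a_{n+1}
      &\mapsto a_0\,da_1 \otimes (1 \otimes a_2 \otimes \cdots \otimes a_{n+1}),
  \end{align*}
  with \(\alpha = 0\) on \(B_0\). Both are chain maps. For \(\alpha\), this is the
  identity \(a_1\,da_2 - d(a_1a_2) = -a_2\,da_1\), applied to the first two terms
  of the bar differential. Put \(u_E = q \otimes 1\).

  The differential of \(B\) followed by the quotient map \(B_0 \to P\) sends
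  \(a_0 \otimes a_1 \otimes a_2\) to \(-a_0a_2\,da_1\). So there is a chain map
  \(B \to (\Omega^1 \to P)\) over \(\OO\) whose component in degree one is
  \(-(1 \otimes \epsilon) \circ \alpha\). After tensoring with \(E\), this says
  that \(\alpha \otimes 1\) represents \(\pm at_E\). The \(n\)-fold iterate of
  \(\alpha\), followed by the wedge product and \(\epsilon\), sends
  \(a_0 \otimes \cdots \otimes a_{n+1}\) to
  \(a_0a_{n+1}\,da_1 \wedge \cdots \wedge da_n\). It is therefore
  \(\pi_n \circ q\).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: B}]
  Tensor the identity \(\pi_p = V \circ \pi_1\) with \(E\), precompose with
  \(u_E\), and apply Lemma \ref{lem: atiyah} with \(n=p\) and \(n=1\).
\end{proof}

\begin{corollary}\label{cor: unique}
  Let \(V'_X: \Omega^1_X[1] \to \Omega^p_X[p]\) be a family of morphisms, natural
  in the smooth \(k\)-variety \(X\), which satisfies Theorem \ref{thm: B}. Then
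  \(V' = V\).
\end{corollary}

\begin{proof}
  Put \(T = V - V'\), \(Y = X \times X\), and \(E = \Delta_*\OO_X\). Then
  \((T_Y \otimes 1) \circ at_E = 0\). By naturality for the two projections, the
  quotient maps \(\Omega^n_Y \to \mathrm{pr}_1^*\Omega^n_X\) intertwine \(T_Y\)
  with \(\mathrm{pr}_1^*T_X\). They carry \(at_E\) to the Atiyah class of \(E\)
  relative to \(\mathrm{pr}_2\), which is the class
  \(a: \Delta_*\OO_X \to \Delta_*\Omega^1_X[1]\) of \eqref{eq: jets}. Hence
  \(\Delta_*T_X \circ a = 0\). By the proof of Lemma \ref{lem: atiyah}, \(a\) is
  adjoint to \(\pm\pi_1\). Thus \(T_X \circ \pi_1 = 0\), and the uniqueness in
  Proposition \ref{prop: universal} gives \(T_X = 0\).
\end{proof}

\section{Closing remarks}

\subsection{Singular schemes}

The constructions of \S\ref{sec: A} involve no choices. Applied to polynomial
\(S\)-algebras in place of \(\OO\), they give functorial complexes and chain maps.
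In particular, \eqref{eq: main diagram} gives a homotopy
\(e \sim [V,\Bock]\) which is natural in the lift. The HKR filtration of a general
algebra is defined by left Kan extension of the canonical filtration from
polynomial algebras \cite[Definition 3.1]{ABM21}. Left Kan extension preserves
cofiber sequences and the vanishing of graded pieces, and it replaces \(\Omega^i\)
by the derived exterior power \(L\Omega^i\) of the cotangent complex. Applying it
to \eqref{eq: main diagram} and to the canonically filtered maps \(\mu\) and
\(\partial\), and then sheafifying, gives Theorem \ref{thm: A} for singular
schemes and their flat lifts, with \(L\Omega^i\) in place of \(\Omega^i\).

\subsection{Derived stacks}

Mundinger also describes the shifted tangent bundle of a Tannakian derived
prestack as a mapping stack, and proves a version of Theorem \ref{thm: B} in that
setting \cite[\S4]{Mun24}. We have not reproved these further results.

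\end{document}
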